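\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,fullpage}

\newcommand{\Pone}{\mathcal{P}_1}
\newcommand{\Ptwo}{\mathcal{P}_2}
\newcommand{\Dir}{\mathsf{Dir}}
\newcommand{\Fix}{\mathsf{Fix}}
\newcommand{\Par}{\mathsf{Par}}
\newcommand{\Win}{\mathsf{Win}}
\newcommand{\Opt}{\mathsf{Opt}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}

\title{Near-Optimal Mean-Payoff Windows in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A window mean-payoff objective requires every loss to be recovered within a given number of steps. The best achievable window can be exponentially long, and the standard algorithm takes time proportional to its length. For single-dimensional games with binary weights, we give a fully polynomial-time approximation scheme for the optimal window size. Only the deadline is relaxed: the payoff threshold is met exactly, and a parity condition can be imposed at the same time. The scheme also outputs a controller of polynomial size. It combines OpenAI's recent polynomial-time search procedure with a method for iterating a monotone nonexpansive map for exponentially many steps, at the price of a small distortion of time. For multiple dimensions, we settle the complexity of polynomial windows, left open by Chatterjee, Doyen, Randour and Raskin. The problem is PSPACE-complete in dimension two and EXPTIME-complete from dimension three on.
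\end{abstract}

\section{Introduction}

\noindent{\bf Window objectives.}
In a mean-payoff game, two players move a token on a weighted graph, and player~1 wants the average weight to be non-negative in the limit. A controller that wins such a game may stay in deficit for an arbitrarily long time. Chatterjee, Doyen, Randour and Raskin~\cite{CDRR} introduced window objectives to rule this out. For a window size $l$, the sum of weights counted from any position must become non-negative within $l$ steps. They solved single-dimensional window games in time polynomial in the size of the game and in $l$.

\smallskip\noindent{\bf The optimal window.}
The natural design question is how small $l$ can be. With weights in binary, the answer may be exponential, and then so is the running time of that algorithm. Even deciding whether some window size suffices is at least as hard as solving mean-payoff games~\cite[Thm.~3]{CDRR}.

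This obstacle has been lifted by OpenAI's polynomial-time algorithm for mean-payoff games~\cite{OAI}. A second obstacle remains. A deadline is a finite horizon, and finite horizons can be much harder than infinite ones. Markov decision processes are solved in polynomial time over an infinite horizon, yet finding an optimal action for a horizon given in binary is EXPTIME-complete~\cite{BKNPS}.

\smallskip\noindent{\bf Our contributions.}
We show that, in one dimension, an arbitrarily small relative slack in the deadline removes the second obstacle. Table~\ref{tab} gives an overview.
\begin{enumerate}
\item \emph{Single dimension.} In time polynomial in the size of the game and in $1/\varepsilon$, we decide whether the optimal window size $l^*$ is finite. If it is, we compute a size $L$ with $l^*\le L\le(1+\varepsilon)l^*$, and a controller that wins for $L$ (Theorem~\ref{thm:one}). This also holds in conjunction with a parity objective, a combination proposed as future work in~\cite{CDRR}.
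\item \emph{Long horizons in general.} Let $F$ be monotone and nonexpansive for the maximum norm, and let $x\le F(x)$. We compute a vector between $F^l(x)-\eta$ and $F^{\lfloor(1+\varepsilon)l\rfloor}(x)$ in time polynomial in $\log l$, $\log(1/\eta)$ and $1/\varepsilon$ (Theorem~\ref{thm:ff}).
\item \emph{Multiple dimensions.} For polynomial windows, the problem was placed between PSPACE and EXPTIME in~\cite{CDRR}. We close this gap and locate the dimension at which the complexity changes (Theorem~\ref{thm:multi}).
\end{enumerate}

The first two results use the search procedure of~\cite{OAI}, a recent preprint, as a black box. They inherit the large degree of its running time, and we do not obtain a faster algorithm for mean-payoff games. The third result does not depend on~\cite{OAI}.

\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|}
\hline
 & polynomial window & approximating the optimal window\\
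\hline
$k=1$ & P-complete~\cite{CDRR} & \textbf{FPTAS, also with parity}\\
$k=2$ & \textbf{PSPACE-complete} & EXPTIME-hard (Remark~\ref{rem:two})\\
fixed $k\ge3$ & \textbf{EXPTIME-complete} & EXPTIME-hard\\
any $k$, weights in $\{-1,0,1\}$ & \textbf{EXPTIME-complete} & EXPTIME-hard\\
\hline
\end{tabular}
\vspace{2mm}
\caption{Window games in dimension $k$. Weights are in binary in the first three rows. Bold entries are proved here.}
\label{tab}
\end{table}

\smallskip\noindent{\bf Related work.}
Window objectives have since been studied under partial observation~\cite{HPR}, in combination with other objectives~\cite{BHRa}, for parity conditions~\cite{BHRb}, and in Markov decision processes~\cite{BGR,GG}. The search procedure of~\cite{OAI} is explained by Fearnley~\cite{Fea}, and refined by Comin~\cite{Com} and by Asadi et al.~\cite{ACIT}.

Replacing a fixed horizon by a sum of memoryless phases is known as maturity randomization, or Erlangization~\cite{Carr,BET}. It amounts to the implicit Euler scheme, and our double induction is that of Crandall and Liggett~\cite{CL}. Their estimate gives an additive error proportional to the horizon, which is too coarse for an exact threshold. We use one-sided versions, which for increasing orbits move almost all of the error into the deadline. We then remove the randomness with a pessimistic estimator, in the sense of Raghavan~\cite{Rag}. For parity, we use the standard encoding of priorities by weights~\cite{Jur}. We also keep only the queries that an algorithm actually asks, a device familiar from the ellipsoid method~\cite{GLS}. Our hardness proofs reuse the delaying state and the encodings of counters and tapes from~\cite{CDRR}. Their new ingredient is a way to keep information alive while every window closes.

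\section{Preliminaries}

\noindent{\bf Games.}
A game is a tuple $G=(S_1,S_2,E,k,w)$. The finite set $S=S_1\uplus S_2$ of states is divided between players $\Pone$ and $\Ptwo$. Every state has an outgoing edge in $E\subseteq S\times S$, and $w\colon E\to\Z^k$ gives weights in binary. We write $n=|S|$, and $W\ge1$ bounds the absolute weights. A play is an infinite path, in which the owner of each state picks the next edge. A strategy makes these choices as a function of the history.

We denote by $\Win_G(\phi)$ the set of states from which $\Pone$ can force the play into the set $\phi$. All our objectives are Borel, hence determined. The \emph{attractor} of a set of states consists of the states from which $\Pone$ can force a visit to it. Its complement induces a subgame that $\Pone$ cannot leave.

\smallskip\noindent{\bf Objectives.}
Fix a play and a dimension, and let $\sigma_i$ be the sum of the first $i$ weights. The window opened at position $i$ \emph{closes} at the first $j>i$ with $\sigma_j\ge\sigma_i$. The \emph{direct fixed window} objective $\Dir(l)$ asks that, in every dimension, every window closes within $l$ steps. The \emph{fixed window} objective $\Fix(l)$ asks that some suffix satisfies $\Dir(l)$.

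Given priorities $\Omega\colon S\to\{0,\dots,n\}$, the objective $\Par$ asks that the largest priority seen infinitely often is even. Taking $\Omega=0$ makes it vacuous. The \emph{optimal window size} at $s$ is the least $l\ge 1$ with $s\in\Win_G(\Fix(l)\cap\Par)$, or $\infty$ if there is none. Its direct variant uses $\Dir(l)$.

\smallskip\noindent{\bf Deficits.}
The \emph{deficit} at position $i$ is $d_i=\max_{j\le i}\sigma_j-\sigma_i$. It starts at $0$, and an edge of weight $w$ changes it from $d$ to $\max(0,d-w)$. If it is positive, then some window is still open.

\begin{lemma}\label{lem:deficit}
A play satisfies $\Dir(l)$ if and only if, in each dimension, every position of deficit zero is followed by another within $l$ steps.
\end{lemma}
\begin{proof}
If $d_j=0$, then all windows opened before $j$ have closed by position $j$. Conversely, if $d_i=0$ and the window opened at $i$ closes at $j$, then $d_j=0$.
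\end{proof}

\noindent{\bf The search procedure.}
Inequalities, maxima and roundings of vectors are taken coordinatewise. A scalar added to a vector is added to each coordinate, and $\|\cdot\|$ is the maximum norm.

A \emph{sign oracle} maps each query $q\in\Z^N$ to a vector in $\{+,-\}^N$. A vector $b\in\Z^N$ is a \emph{lower hypothesis} if the $i$-th sign at $q$ is $+$ whenever $b_i-q_i=\max_j(b_j-q_j)\ge0$. A vector $u\in\Z^N$ is an \emph{upper hypothesis} if that sign is $-$ whenever $q_i-u_i=\max_j(q_j-u_j)\ge0$.

\begin{proposition}[{\cite[Thm.~2]{OAI}; this form follows from \cite[Thm.~2.5]{ACIT}}]\label{prop:search}
Given $N$, $R$ and a sign oracle, a deterministic algorithm computes, in time polynomial in $N$ and $\log R$, a vector $x\in\Z^N$ such that $x\ge b$ for every lower hypothesis $b\in[-R,R]^N$, and $x\le u$ for every upper hypothesis $u\in[-R,R]^N$.
\end{proposition}

It is enough that a hypothesis satisfies its condition at the queries actually asked. Indeed, the other answers can be changed to suit that hypothesis without affecting the run. We also use the fact that winning regions and memoryless winning strategies of parity games are computable in polynomial time~\cite[Thm.~1]{Com}.

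\section{Iterating Monotone Maps}

In this section, $F\colon\R^N\to\R^N$ is monotone, satisfies $\|F(x)-F(y)\|\le\|x-y\|$, and can be evaluated exactly on rational vectors in polynomial time. The first two properties give
\begin{equation}\label{eq:shift}
x\le y+c\ \Longrightarrow\ F(x)\le F(y)+c\qquad\text{for every scalar }c\ge0.
\end{equation}
Throughout the paper, $1/\varepsilon$ is a positive integer and $L=\lfloor(1+\varepsilon)l\rfloor$.

We replace $l$ applications of $F$ by a short sequence of discounted fixed points. These can be approximated by the following known consequence of Proposition~\ref{prop:search} (see~\cite{OAI,Fea,Com}), whose proof we recall.

\begin{lemma}\label{lem:contraction}
Let $g\colon\R^N\to\R^N$ be monotone, with Lipschitz constant $1-p<1$ and fixed point $x^*$, where $\|x^*\|\le R$. A vector within distance $\tau$ of $x^*$ can be computed from an oracle for $g$ in time polynomial in $N$, $\log R$, $\log(1/\tau)$ and $\log(1/p)$. It lies on a grid that depends only on $\tau$ and $p$.
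\end{lemma}
\begin{proof}
Let $m=\lceil1/p\rceil$ and $\gamma=\tau/(m+1)$. At a query $q$, answer $+$ in coordinate $i$ if and only if $g(\gamma q)_i\ge\gamma q_i$. Put $b=\lfloor x^*/\gamma\rfloor-m$, and suppose that $b_i-q_i$ is maximal and non-negative. Then $\Delta=x^*_i-\gamma q_i$ is at least $\gamma m$, and $x^*\le\gamma q+\Delta+\gamma$. Hence
\[
g(\gamma q)_i-\gamma q_i\ \ge\ \Delta-(1-p)(\Delta+\gamma)\ >\ 0 .
\]
So $b$ is a lower hypothesis. Symmetrically, $\lceil x^*/\gamma\rceil+m$ is an upper hypothesis. Return $\gamma$ times the output of Proposition~\ref{prop:search}.
\end{proof}

\noindent{\bf Phases.}
Assume that $0\le F(0)\le D$ for an integer $D\ge1$. Fix an integer $K\ge1$ and rationals $h\ge1$ and $0<\beta\le1/10$, and put $p=1/(1+h)$. Let $x^0=0$. For $1\le j\le K$, let $x^j$ be the unique solution of
\begin{equation}\label{eq:phase}
x^j=p\,x^{j-1}+(1-p)F(x^j).
\end{equation}
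Think of $j$ phases, each lasting a geometric number of steps with mean $h$. The contraction defining $x^j$ preserves non-negativity, and $\|x^j\|\le p\|x^{j-1}\|+(1-p)(D+\|x^j\|)$. By induction,
\begin{equation}\label{eq:size}
0\le x^j\le jhD\qquad\text{and}\qquad 0\le F^t(0)\le tD .
\end{equation}

To compare $j$ phases with $t$ steps, let $C=Dh/\beta$, and for $\xi\in\{\beta,-\beta\}$ define the positive scalars
\[
E_\xi(j,t)=C\,(1-\xi)^{-j}\,(1+\xi/h)^{-t}.
\]
Since $p(1-\xi)+(1-p)(1+\xi/h)=1$, they satisfy
\begin{equation}\label{eq:rec}
E_\xi(j,t)=p\,E_\xi(j-1,t)+(1-p)\,E_\xi(j,t-1).
\end{equation}
Part~(b) of the next lemma turns the phases back into a sequence that advances one step at a time. This is what will give a winning strategy.

\begin{lemma}\label{lem:compare}
Let $Z_t=\max\bigl(0,\ \max_{0\le j\le K}(x^j-E_\beta(j,t))\bigr)$.
\begin{enumerate}
\item[(a)] $F^t(0)\le x^j+E_{-\beta}(j,t)$ for all $0\le j\le K$ and $t\ge0$.
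\item[(b)] $Z_0=0$, and $Z_t\le F(Z_{t-1})$ for all $t\ge1$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{(a)} We use induction on $j+t$. The case $t=0$ holds because $x^j\ge0$. For $j=0$, Bernoulli's inequality gives $E_{-\beta}(0,t)\ge Ct\beta/h=tD$, and~\eqref{eq:size} applies. For $j,t\ge1$, the induction hypothesis and~\eqref{eq:shift} give
\[
F^t(0)\le x^{j-1}+E_{-\beta}(j-1,t)\qquad\text{and}\qquad F^t(0)\le F(x^j)+E_{-\beta}(j,t-1).
\]
Average these with weights $p$ and $1-p$, and use~\eqref{eq:phase} and~\eqref{eq:rec}.

\emph{(b)} We have $E_\beta(j,0)\ge Cj\beta=jhD$, so $Z_0=0$ by~\eqref{eq:size}. Fix $t\ge1$. Since $F(Z_{t-1})\ge F(0)\ge0$, it suffices to prove, by induction on $j$, that
\[
x^j-E_\beta(j,t)\le F(Z_{t-1}).
\]
This is clear for $j=0$. For $j\ge1$, the definition of $Z_{t-1}$ gives $x^j\le Z_{t-1}+E_\beta(j,t-1)$. By~\eqref{eq:shift},
\[
F(x^j)-E_\beta(j,t-1)\le F(Z_{t-1}).
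\]
Add $1-p$ times this inequality to $p$ times the claim for $j-1$, and use~\eqref{eq:phase} and~\eqref{eq:rec} again.
\end{proof}

We now choose the mean total duration $Kh$ between $l$ and $L$.

\begin{lemma}\label{lem:param}
Let $0<\eta\le1$, $\beta=\varepsilon/10$ and $K=\beta^{-2}\lceil\log_2(4Dl/\eta)\rceil$. If $l\ge K$ and $h=(1+4\beta)l/K$, then $Z_L\ge F^l(0)-\eta/2$.
\end{lemma}
\begin{proof}
We have $h\ge1$ and $C\le Dl$. Since $\beta l\ge1$, we also have $L\ge(1+9\beta)l$. From $\ln(1+v)\ge v-v^2$ for $|v|\le1/2$, we get
\begin{align*}
\ln\frac{E_{-\beta}(K,l)}{C}&\le-K\beta(1-\beta)+K\beta\,\frac{1+\beta}{1+4\beta},\\
\ln\frac{E_{\beta}(K,L)}{C}&\le K\beta(1+\beta)-K\beta\,\frac{(1+9\beta)(1-\beta)}{1+4\beta}.
\end{align*}
For $\beta\le1/10$, the fraction on the right of the first line is at most $1-2\beta$, and that of the second line is at least $1+2\beta$. So both right-hand sides are at most $-K\beta^2$, and both $E_{-\beta}(K,l)$ and $E_\beta(K,L)$ are at most $\eta/4$. By Lemma~\ref{lem:compare}(a), $Z_L\ge x^K-\eta/4\ge F^l(0)-\eta/2$.
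\end{proof}

Call a sequence of vectors \emph{succinct} if its $t$-th term is computable, from $t$ in binary, in time polynomial in the input length and in $1/\varepsilon$.

\begin{theorem}\label{thm:ff}
Given a rational vector $x\le F(x)$, an integer $l\ge1$ in binary, a rational $0<\eta\le1$, and $\varepsilon$, one can compute, in time polynomial in the input length and in $1/\varepsilon$, a succinct sequence $z_0,\dots,z_L$ such that
\[
z_0=x,\qquad x\le z_t\le F(z_{t-1})\quad(1\le t\le L),\qquad z_L\ge F^l(x)-\eta .
\]
In particular, $F^l(x)-\eta\le z_L\le F^L(x)$.
\end{theorem}
\begin{proof}
Replacing $F$ by $y\mapsto F(x+y)-x$, we may assume $x=0$. Take the parameters of Lemma~\ref{lem:param}, and let $\tau=\eta/(4L+4)$.

Suppose first that $l\ge K$. The solution $x^j$ of~\eqref{eq:phase} is a $1$-Lipschitz function of $x^{j-1}$. So $K$ successive calls to Lemma~\ref{lem:contraction}, each with precision $\tau/(2K)$, approximate all the $x^j$ within $\tau/2$. Each $E_\beta(j,t)$ can be approximated within $\tau/2$ by repeated squaring with polynomially many digits. This gives a succinct sequence $\tilde Z_t$ with $\|\tilde Z_t-Z_t\|\le\tau$.

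If $l<K$, put $Z_t=F^t(0)$ instead. This sequence also satisfies the conclusions of Lemmas~\ref{lem:compare}(b) and~\ref{lem:param}, and $\tilde Z_t$ is obtained by at most $2K$ rounded iterations.

In both cases let $z_t=\max(0,\ \tilde Z_t-(2t+1)\tau)$. Then
\[
Z_t-(2t+2)\tau\ \le\ z_t\ \le\ \max(0,\ Z_t-2t\tau).
\]
Thus $z_0=0$ and $z_L\ge Z_L-\eta/2\ge F^l(0)-\eta$. By~\eqref{eq:shift}, $F(z_{t-1})\ge F(Z_{t-1})-2t\tau\ge Z_t-2t\tau$. Since also $F(z_{t-1})\ge0$, we get $F(z_{t-1})\ge z_t$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:ff} applies as it stands to the one-step operator of a turn-based stochastic reachability game. It computes the optimal probability of reaching the target by a binary deadline, to exponential precision, up to a factor $1+\varepsilon$ in the deadline.
\end{remark}

\section{Window Mean-Payoff Objective}

Section~\ref{sec:direct} reduces the fixed window objective to its direct variant. We then treat one dimension in Section~\ref{sec:one}, and several dimensions in Section~\ref{sec:multi}.

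\subsection{Reduction to direct objectives}\label{sec:direct}

The attractor loop of~\cite{CDRR} tolerates a gap between two window sizes.

\begin{lemma}\label{lem:outer}
Let $l\le l'$. Suppose that a routine returns, for each subgame $H$ of $G$, a set $X(H)$ with
\[
\Win_H(\Dir(l)\cap\Par)\subseteq X(H)\subseteq\Win_H(\Dir(l')\cap\Par).
\]
Then at most $n$ calls and polynomial additional time yield a set $X$ with
\[
\Win_G(\Fix(l)\cap\Par)\subseteq X\subseteq\Win_G(\Fix(l')\cap\Par).
\]
\end{lemma}
\begin{proof}
Let $H_1=G$. While $H_i$ and $X(H_i)$ are non-empty, let $A_i$ be the attractor of $X(H_i)$ in $H_i$, and remove it to obtain $H_{i+1}$. Return $X=\bigcup_iA_i$.

From $A_i$, player $\Pone$ forces a visit to $X(H_i)$, and then follows a strategy winning $\Dir(l')\cap\Par$ in $H_i$. He does so for as long as the play stays in $H_i$. If $\Ptwo$ leaves $H_i$, the play enters some $A_j$ with $j<i$, and $\Pone$ starts again. This happens finitely often, so $\Pone$ wins $\Fix(l')\cap\Par$.

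In the final subgame, which $\Pone$ cannot leave, $\Ptwo$ can violate $\Dir(l)\cap\Par$ from every state. He follows such a strategy, and restarts whenever a window opened since the last restart has failed to close within $l$ steps. Infinitely many restarts violate $\Fix(l)$. With finitely many, the last suffix satisfies $\Dir(l)$, so it violates $\Par$.
\end{proof}

\subsection{Games with one dimension}\label{sec:one}

We cut a play into segments that start and end with deficit zero. We first solve the game on a single segment, and then choose the segments so that the parity condition holds.

\smallskip\noindent{\bf One segment: values.}
Let $Q=S\times\{0,\dots,n\}$. The pair $(s,c)$ has the same owner as $s$. Each edge $(s,s')$ gives an edge of the same weight from $(s,c)$ to $(s',\max(c,\Omega(s')))$.

A set $T\subseteq Q$ is \emph{$l$-enforceable at $s$} if, starting from $(s,0)$ with deficit zero, $\Pone$ can force the play to be in $T$ with deficit zero after some number of steps between $1$ and $l$. Supersets of an enforceable set are enforceable.

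For $x\in(\mathbb{N}\cup\{-\infty\})^Q$, let $\Opt(x)(q)$ be the maximum of $w(q,q')+x(q')$ over the edges leaving $q$ if $\Pone$ owns $q$, and the minimum otherwise. Define the monotone operator
\[
\Phi(x)(q)=\begin{cases}\max\bigl(x(q),\ \Opt(x)(q)\bigr)&\text{if }\Opt(x)(q)\ge0,\\ x(q)&\text{otherwise.}\end{cases}
\]
Fix $T$. Let $U_0$ be $0$ on $T$ and $-\infty$ elsewhere, and let $U_t=\Phi^t(U_0)$. For $d\in\mathbb{N}$ and $v\in\mathbb{N}\cup\{-\infty\}$ we have
\begin{equation}\label{eq:step}
\max(0,d-w)\le v\iff d\le w+v .
\end{equation}
By induction on $t$, player $\Pone$ can force, from $q$ with deficit $d$, a visit to $T$ with deficit zero in at most $t$ steps exactly when $d\le U_t(q)$. Hence
\begin{equation}\label{eq:enf}
T\text{ is $l$-enforceable at }s\iff\Opt(U_{l-1})(s,0)\ge0 .
\end{equation}

The first lemma bounds the window sizes that need to be considered.

\begin{lemma}\label{lem:bound}
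Let $M=(|Q|+1)(W+1)$ and $l_0=|Q|(M+1)+1$. A set that is $l$-enforceable at $s$ for some $l$ is $l_0$-enforceable at $s$.
\end{lemma}
\begin{proof}
Iterate $x\mapsto\min(M,\Phi(x))$ from $U_0$. The orbit is non-decreasing, so it reaches a fixed point $\hat x\le U_{l_0-1}$ within $l_0-1$ steps. By the pigeonhole principle, some interval $[a,a+W]$ with $0\le a$ and $a+W<M$ contains no entry of $\hat x$. Call $q$ \emph{high} if $\hat x(q)>a+W$, and \emph{low} otherwise. Let $y$ equal $\hat x$ on low states and $+\infty$ on high ones.

At a low state $q$, the fixed point equation gives $\Opt(\hat x)(q)<a$. Every edge to a high state $q'$ has $w(q,q')+\hat x(q')>a$. So a low state of $\Pone$ has no such edge, and at a low state of $\Ptwo$ no such edge attains the minimum. It follows that $\Phi(y)=y$, and so $U_t\le y$ for all $t$.

If $T$ is enforceable at $s$, then $\Opt(y)(s,0)\ge0$ by~\eqref{eq:enf}. High entries of $\hat x$ exceed $W$, so $\Opt(\hat x)(s,0)\ge0$ as well. Apply~\eqref{eq:enf} with $l_0$.
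\end{proof}

\noindent{\bf One segment: algorithm.}
Theorem~\ref{thm:ff} does not apply directly to $\Phi$, because an entry can jump from $-\infty$ to a finite value. However, each entry jumps at most once, and we can apply the theorem between jumps. A \emph{schedule} of length $m$ is a sequence $Y_0,\dots,Y_m$ in $(\mathbb{N}\cup\{-\infty\})^Q$ with $Y_t\le\Phi(Y_{t-1})$ for $1\le t\le m$.

\begin{lemma}\label{lem:schedule}
Given $t\ge0$ in binary, one can compute, in time polynomial in $|G|$, $\log(t+2)$ and $1/\varepsilon$, a succinct schedule with $Y_0=U_0$, length $m\le(1+\varepsilon)t$, and $Y_m\ge U_t$.
\end{lemma}
\begin{proof}
If $T$ is empty, the schedule of length zero works. Otherwise we proceed in stages. We maintain an integer $a\le t$, initially $0$, and a schedule of length at most $(1+\varepsilon)a$ whose last vector $x$ satisfies $x\ge U_a$.

Suppose that $a<t$. Let $A$ be the \emph{support} of $x$, that is, the set of its finite entries. Extend vectors of $\R^A$ by $-\infty$ outside $A$, and define $F\colon\R^A\to\R^A$ by
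\[
F(z)(q)=\max\bigl(x(q),\ \Opt(z)(q)\bigr).
\]
This map is monotone and nonexpansive, commutes with rounding up, and satisfies $x\le F(x)$. For an integer vector $z\ge x$ with support $A$, we have $F(z)\le\Phi(z)$. If moreover $z\le F(z)$, as holds for $z=F^i(x)$, then $F(z)$ and $\Phi(z)$ agree on $A$.

For $r\ge1$, apply Theorem~\ref{thm:ff} with horizon $r$ and $\eta=1/2$, and round all vectors up. This gives a schedule of length $\lfloor(1+\varepsilon)r\rfloor$ from $x$ to an integer vector $y_r\ge F^r(x)$. Put $y_0=x$.

Call $r$ \emph{quiet} if $\Phi(y_r)$ has support $A$. If $r$ is quiet, then $F^i(x)\le y_r$ for all $i\le r$, so each $\Phi(F^i(x))$ has support $A$ and equals $F^{i+1}(x)$. Therefore
\begin{equation}\label{eq:quiet}
r\text{ is quiet}\ \Longrightarrow\ \Phi^{r+1}(x)=F^{r+1}(x)\le y_{r+1}.
\end{equation}

If $t-a-1$ is quiet, append the schedule leading to $y_{t-a}$. By~\eqref{eq:quiet}, $y_{t-a}\ge U_t$, and we are done.

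Otherwise, bisection finds an $r\le t-a-1$ that is not quiet, and such that $r=0$ or $r-1$ is quiet. This does not require quietness to be monotone in $r$. In both cases $\Phi^r(x)\le y_r$. Append the schedule leading to $y_r$, followed by the vector $\Phi(y_r)\ge U_{a+r+1}$, and increase $a$ by $r+1$. The invariant is preserved, and the support has grown.

There are thus at most $|Q|+1$ stages. All finite entries are at most $2tW$, since every schedule starting from $U_0$ satisfies $Y_i\le U_i$. The time bound follows from Theorem~\ref{thm:ff}.
\end{proof}

A \emph{controller} is a strategy that keeps $O(\log(2nLW))$ bits of memory, and whose description and time per move are polynomial in $|G|$, $\log l$ and $1/\varepsilon$.

\begin{lemma}\label{lem:test}
There is a deterministic test, polynomial in $|G|$, $\log l$ and $1/\varepsilon$, that accepts $(s,T)$ whenever $T$ is $l$-enforceable at $s$. Whenever it accepts, it returns a controller showing that $T$ is $L$-enforceable at $s$.
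\end{lemma}
\begin{proof}
Compute the schedule of Lemma~\ref{lem:schedule} for $t=l-1$, so that $m+1\le L$. Accept if $\Opt(Y_m)(s,0)\ge0$. The first claim follows from~\eqref{eq:enf}.

Suppose that the test accepts. By~\eqref{eq:step}, $\Pone$ can ensure that the first move leads to a state $q$ and a deficit $d\le Y_m(q)$. He then keeps an index $i$ with $d\le Y_i(q)$. If $d\le Y_0(q)$, then $q\in T$ and $d=0$, as required.

Otherwise, bisection finds $1\le j\le i$ with $Y_{j-1}(q)<d\le Y_j(q)$. Since $Y_j\le\Phi(Y_{j-1})$, we get $d\le\Opt(Y_{j-1})(q)$. By~\eqref{eq:step}, a maximizing move of $\Pone$, or any move of $\Ptwo$, restores the invariant with index $j-1$. The index decreases at every move, so $m+1$ moves suffice.
\end{proof}

\noindent{\bf Choosing the segments.}
Let $\mathcal{T}$ assign to each state $s$ a family $\mathcal{T}_s$ of non-empty subsets of $Q$. In the \emph{summary game} $G[\mathcal{T}]$, player $\Pone$ at $s$ picks $T\in\mathcal{T}_s$, and loses if there is none. Then $\Ptwo$ picks $(s',c)\in T$, priority $c$ is emitted, and the play continues at $s'$. This is a finite parity game, so both players have memoryless winning strategies on their winning regions. Let $\mathcal{E}^l_s$ be the family of all sets that are $l$-enforceable at $s$.

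\begin{lemma}\label{lem:summary}
The winning region of $\Pone$ in $G[\mathcal{E}^l]$ is $\Win_G(\Dir(l)\cap\Par)$.
\end{lemma}
\begin{proof}
Given a winning strategy in the summary game, $\Pone$ enforces each chosen set in turn. The deficit returns to zero within every $l$ steps, and the largest priority of each segment is the emitted one. By Lemma~\ref{lem:deficit}, he wins in $G$.

Conversely, let $\lambda$ be a winning strategy in $G$. In the summary game, $\Pone$ maintains a history consistent with $\lambda$ that ends with deficit zero. He picks the set of all pairs (last state, largest priority entered) arising from its continuations under $\lambda$ up to the next zero deficit. This set is $l$-enforceable by Lemma~\ref{lem:deficit}. He extends the history by a continuation matching the choice of $\Ptwo$. The limit play is consistent with $\lambda$, so the parity condition holds.
\end{proof}

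The game $G[\mathcal{E}^l]$ has exponentially many moves. Moreover, the test of Lemma~\ref{lem:test} need not be monotone in $T$. Proposition~\ref{prop:search} handles both difficulties, because it constrains its oracle only at extreme coordinates.

\begin{lemma}\label{lem:select}
In time polynomial in $|G|$, $\log l$ and $1/\varepsilon$, one can list families $\mathcal{T}_s$ of sets accepted by the test, such that $\Pone$ wins $G[\mathcal{T}]$ from every state from which he wins $G[\mathcal{E}^l]$.
\end{lemma}
\begin{proof}
Give priority $c$ the weight $\omega_c=(-1)^cn^{c+1}$. A cycle of at most $n$ edges has weight at least $n$ if its largest priority is even, and at most $-n$ if it is odd. Let $B=n(n^{n+1}+1)$ and $R=2B+3$.

Define a sign oracle on $\Z^S$ as follows. At a query $x$, the sign of $s$ is $+$ if $x(s)\le0$, and $-$ if $x(s)\ge R$. Otherwise it is $+$ exactly when the test accepts $(s,T_{s,x})$, where
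\[
T_{s,x}=\{(s',c)\in Q\mid\omega_c+x(s')\ge x(s)\}.
\]
Run Proposition~\ref{prop:search}, and let $\mathcal{T}_s$ consist of the sets accepted at $s$ during the run. Let $X_1$ be the winning region of $\Pone$ in $G[\mathcal{E}^l]$, and $X_2$ that of $\Ptwo$ in $G[\mathcal{T}]$. We must show that these are disjoint.

\emph{A lower hypothesis.} Fix a memoryless winning strategy $s\mapsto T_s$ on $X_1$. For each $(s',c)\in T_s$, draw an edge of weight $\omega_c$ from $s$ to $s'$. These edges stay in $X_1$ and form no negative cycle. The least weight $\mu(s)$ of a possibly empty path from $s$ lies in $[-B,0]$, and $\mu(s)\le\omega_c+\mu(s')$ on each edge. Put $b=R-1+\mu$ on $X_1$, and $b=0$ elsewhere.

Suppose that $b(s)-x(s)$ is maximal and non-negative. If $x(s)\le0$, the sign is $+$. Otherwise $s\in X_1$ and $x(s)<R$. Every $(s',c)\in T_s$ then satisfies
\[
x(s')-x(s)\ \ge\ b(s')-b(s)\ \ge\ -\omega_c .
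\]
So $T_s\subseteq T_{s,x}$, the test accepts, and the sign is again $+$.

\emph{An upper hypothesis.} Fix a memoryless winning strategy of $\Ptwo$ on $X_2$. For each $s\in X_2$ and $T\in\mathcal{T}_s$ it picks some $(s',c)\in T$. Draw an edge of weight $\omega_c+1$ from $s$ to $s'$. These edges stay in $X_2$ and form no positive cycle. The largest weight $\nu(s)$ of a possibly empty path from $s$ lies in $[0,B]$, and $\nu(s)>\omega_c+\nu(s')$ on each edge. Put $u=1+\nu$ on $X_2$, and $u=R$ elsewhere.

Let $x$ be a query of the run, and suppose that $x(s)-u(s)$ is maximal and non-negative. If $x(s)\ge R$, the sign is $-$. Otherwise $s\in X_2$ and $x(s)>0$. If the test had accepted, then $T_{s,x}$ would belong to $\mathcal{T}_s$, and the pair $(s',c)$ picked from it by $\Ptwo$ would satisfy
\[
x(s')-x(s)\ \le\ u(s')-u(s)\ <\ -\omega_c .
\]
This contradicts $(s',c)\in T_{s,x}$. So the sign is $-$.

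The output of the search therefore lies above $b$ and below $u$. A state $s\in X_1\cap X_2$ would have $b(s)\ge B+2>u(s)$, so there is none.
\end{proof}

\noindent{\bf One dimension: summary.}

\begin{theorem}\label{thm:one}
Consider two-player one-dimension games with binary weights and a parity objective.
\begin{enumerate}
\item[(a)] Given $l$ in binary and $\varepsilon$, one can compute, in time polynomial in $|G|$, $\log l$ and $1/\varepsilon$, a set $X\supseteq\Win_G(\Fix(l)\cap\Par)$ and a controller that wins $\Fix(\lfloor(1+\varepsilon)l\rfloor)\cap\Par$ from every state of $X$.
\item[(b)] In time polynomial in $|G|$ and $1/\varepsilon$, one can decide whether the optimal window size $l^*$ at a given state is finite. If so, one can compute a size $L$ with $l^*\le L\le(1+\varepsilon)l^*$, and a controller that wins for $L$.
\end{enumerate}
Both statements also hold for the direct objective.
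\end{theorem}
\begin{proof}
\emph{(a)} Compute $\mathcal{T}$ by Lemma~\ref{lem:select}, and solve the parity game $G[\mathcal{T}]$, which has polynomial size. By Lemmas~\ref{lem:summary} and~\ref{lem:select}, the winning region of $\Pone$ contains $\Win_G(\Dir(l)\cap\Par)$. From that region, he follows a memoryless winning strategy, and enforces each chosen set with its controller from Lemma~\ref{lem:test}. As in Lemma~\ref{lem:summary}, this wins $\Dir(L)\cap\Par$. This proves the direct case. Lemma~\ref{lem:outer} gives the other case, and the strategy in its proof needs only $O(\log(2n))$ more bits of memory.

\emph{(b)} By Lemmas~\ref{lem:bound} and~\ref{lem:summary}, the direct winning region of each subgame is the same for all $l\ge l_0$. Applying Lemma~\ref{lem:outer} with $l'=l$ to these exact regions shows the same for $\Fix(l)\cap\Par$.

Say that $l$ is \emph{accepted} if the set computed in~(a) contains the given state. If $l_0$ is not accepted, then $l^*=\infty$. Otherwise, bisection finds an accepted $l\le l_0$ such that $l=1$ or $l-1$ is not accepted. Then $l\le l^*\le\lfloor(1+\varepsilon)l\rfloor$, and we return this last number with its controller.
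\end{proof}

\begin{remark}\label{rem:two}
Theorem~\ref{thm:one} cannot extend to dimension two, whatever the approximation factor. The reduction from countdown games in~\cite[Sec.~4.3]{CDRR} produces two-dimension games in which $\Pone$ wins either for a stated window size or for none. Telling a finite optimum from an infinite one is therefore already EXPTIME-hard.
\end{remark}

\subsection{Games with $k$ dimensions}\label{sec:multi}

From now on there is no parity condition and the window is polynomial, that is, $l$ is given in unary. For every $k$, both the fixed and the direct problem are in EXPTIME~\cite[Sec.~4.3 and~4.4]{CDRR}.

\smallskip\noindent{\bf Polynomial window: algorithm.}
In dimension two, a single deficit remains whenever the other one vanishes. This gives winning regions a short description.

\begin{lemma}\label{lem:pspace}
In dimension two, the fixed and direct problems for polynomial windows are in PSPACE.
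\end{lemma}
\begin{proof}
By Lemma~\ref{lem:outer}, it suffices to treat $\Dir(l)$. A configuration $(s,d_1,a_1,d_2,a_2)$ records the state and, for each dimension $i$, the deficit $d_i$ and the number $a_i$ of steps since it was last zero. By Lemma~\ref{lem:deficit}, $\Pone$ must keep the configuration \emph{safe}, meaning $a_1,a_2<l$. Deficits are then at most $lW$. Updates are monotone in the deficits and ages, so lowering a deficit preserves winning.

Call a safe configuration a \emph{checkpoint} if $d_1=0$ or $d_2=0$. A safe play meets a checkpoint within every $l$ steps. The winning checkpoints are described by one upper bound on $d_1+d_2$ for each triple $(s,a_1,a_2)$, which takes polynomial space.

Guess a set $X$ of checkpoints of this form, containing the initial configuration. For each member of $X$ in turn, verify that $\Pone$ can safely force a return to $X$ after between $1$ and $l$ steps. This is a game of polynomial depth, so it can be solved in polynomial space. If all checks succeed, $\Pone$ wins. If he wins, the set of winning checkpoints passes all checks. We conclude by Savitch's theorem.
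\end{proof}

\noindent{\bf Polynomial window: lower bounds.}
Our games contain a \emph{delay state} of $\Ptwo$, with a self-loop and an edge to the initial state, both of weight zero. A \emph{round} runs from the initial state to the delay state, and its deficits are counted from its start. Parallel edges are subdivided where needed.

\begin{lemma}\label{lem:round}
(a) Suppose that $\Pone$ can force a round to end with all deficits zero, while each deficit returns to zero within every $l$ steps. Then he wins $\Dir(l)$.
(b) Suppose that $\Ptwo$ can force a round to end with a positive deficit. Then $\Pone$ loses $\Fix(l)$ for every $l$.
\end{lemma}
\begin{proof}
In~(a), $\Pone$ repeats his strategy, and Lemma~\ref{lem:deficit} applies. In~(b), a window opened during the round is still open when the round ends. Player $\Ptwo$ takes the self-loop $l$ times and starts another round.
\end{proof}

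\begin{lemma}\label{lem:hard2}
In dimension two, both problems for polynomial windows are PSPACE-hard.
\end{lemma}
\begin{proof}
In a subset-sum game, the players alternately select one number from each of a list of pairs of natural numbers, and $\Pone$ wins if the total equals a target $c$. Deciding the winner is PSPACE-complete~\cite{FJ}.

Start a round with weight $(-c,0)$. Give the selection of a number $v$ the weight $(v,-v)$, and enter the delay state with weight $(0,c)$. If the total is $V$, the final deficits are $\max(0,c-V)$ and $\max(0,V-c)$. Both vanish exactly when $V=c$. Apply Lemma~\ref{lem:round}, taking for $l$ the maximal length of a round.
\end{proof}

With a third dimension, $\Pone$ can close a window by moving its deficit elsewhere, and then move it back. A number can thus be stored for exponentially long using only short windows.

\begin{lemma}\label{lem:hard3}
In dimension three, both problems for polynomial windows are EXPTIME-hard.
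\end{lemma}
\begin{proof}
A countdown game has a finite graph whose transitions carry positive integer durations, and a target $c$ in binary. At each turn $\Pone$ picks the duration of some outgoing transition, and $\Ptwo$ picks an outgoing transition of that duration. Player $\Pone$ wins if the total duration is ever exactly $c$. Deciding the winner is EXPTIME-complete~\cite{JSL}.

Let $m$ be least with $2^m>c$, and let $e_1,e_2,e_3$ be the unit vectors. In a \emph{transfer from $a$ to $b$}, player $\Pone$ chooses, for $i=0,\dots,m-1$, between the weights $0$ and $2^i(e_a-e_b)$. If the chosen amount is $v$, then $d_a$ becomes $\max(0,d_a-v)$ and $d_b$ grows by $v$. Player $\Ptwo$ then either continues or \emph{challenges}. A challenge enters the delay state with weight $0$ in dimension $a$, and weight $c$ in the other two.

A round starts with weight $(-c,0,0)$. At each vertex of the countdown game, $\Pone$ may \emph{exit} to the delay state with weight $(0,c,0)$. Otherwise he picks an available duration $v$, with weight $(v,-v,0)$. Then $\Ptwo$ picks the transition, and the play passes through the four transfers
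\[
1\to3,\qquad3\to1,\qquad2\to3,\qquad3\to2
\]
before reaching the next vertex. Each turn takes $O(m)$ steps. Let $V$ be the total duration chosen so far in the round.

Suppose that $\Pone$ wins the countdown game. He follows his strategy, always transfers exactly the current deficit, and exits when $V=c$. The deficits at each vertex are $(c-V,V,0)$. Every challenge, and the exit, leaves all deficits at zero. Each deficit is zero at some point of every turn. So Lemma~\ref{lem:round}(a) applies with $l=O(m)$.

Suppose that $\Ptwo$ wins the countdown game. He ensures that $V$ never equals $c$, and challenges whenever a transfer leaves a positive deficit in its source dimension. Such a challenge ends the round with a positive deficit. An unchallenged transfer moves at least the whole source deficit. Hence $d_1\ge c-V$ and $d_2\ge V$ at each vertex. An exit therefore leaves a positive deficit: in dimension one if $V<c$, and in dimension two if $V>c$. If $\Pone$ never exits, then $V$ eventually reaches $2^m$, and the transfer $2\to3$ can no longer clear $d_2$. So Lemma~\ref{lem:round}(b) applies.
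\end{proof}

\begin{lemma}\label{lem:hardk}
If the dimension is part of the input, both problems for polynomial windows are EXPTIME-hard for weights in $\{-1,0,1\}$.
\end{lemma}
\begin{proof}
We reduce from acceptance by alternating Turing machines that use polynomially many cells and halt on every branch~\cite{CKS}. Let there be $m$ cells. There is one dimension $(i,a)$ for each cell $i$ and symbol $a$. The control state and head position are kept in the state of the game. The first edge has weight $-1$ in dimension $(i,a)$ when cell $i$ initially holds $a$.

In a \emph{visit} to cell $i$, player $\Pone$ names a symbol $a$ and receives weight $1$ in dimension $(i,a)$. Player $\Ptwo$ may challenge, by entering the delay state with weight $0$ in the dimensions of cell $i$ and weight $1$ in all others. Otherwise a symbol $a'$ is written, with weight $-1$ in dimension $(i,a')$.

A machine step begins with a visit to the scanned cell. Here $a'$ comes from a transition that reads $a$, chosen by $\Pone$ in existential states and by $\Ptwo$ in universal ones. The step continues with a visit to every cell, with $a'=a$. Acceptance enters the delay state with weight $1$ in all dimensions, and rejection with weight $-1$ in all dimensions.

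As long as $\Pone$ names the true symbols, the deficits between visits form the indicator vector of the tape. Challenges and acceptance then clear all deficits, and each deficit is zero at some point of every machine step. If the machine accepts, Lemma~\ref{lem:round}(a) thus applies with $l=O(m)$. If it rejects, $\Ptwo$ either forces rejection or challenges the first false symbol. Both leave a positive deficit, so Lemma~\ref{lem:round}(b) applies.
\end{proof}

\noindent{\bf Polynomial window: summary.}
Adding dimensions of weight zero does not change a game. Lemmas~\ref{lem:pspace} to~\ref{lem:hardk} therefore give the following classification.

\begin{theorem}\label{thm:multi}
The fixed and direct window mean-payoff problems for polynomial windows are PSPACE-complete in dimension two, and EXPTIME-complete in every fixed dimension $k\ge3$. When the dimension is part of the input, they are EXPTIME-complete already for weights in $\{-1,0,1\}$. All the lower bounds hold under the promise that $\Pone$ wins either for the given window size or for none.
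\end{theorem}

\section{Discussion}

\noindent{\bf Conclusion.}
In one dimension, a deadline within a factor $1+\varepsilon$ of the optimum can be found and enforced in polynomial time, however long that deadline is. By taking a product, any specification given as a deterministic parity automaton can be enforced with it. Any such scheme solves mean-payoff games, so a result of the strength of~\cite{OAI} is needed. In two dimensions the optimum cannot be approximated in polynomial time. From three dimensions on, short windows are as hard as arbitrary ones.

\smallskip\noindent{\bf Future work.}
We have not determined the complexity of computing the optimal window exactly in one dimension. Theorem~\ref{thm:ff} uses a number of phases quadratic in $1/\varepsilon$, and we do not know whether a linear number suffices. Finally, the polynomial bounds obtained here are far from practical. Since each phase is a discounted game, it would be worth testing the scheme with strategy iteration in place of the worst-case solver.

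\begin{thebibliography}{99}

\bibitem{ACIT} A.~Asadi, K.~Chatterjee, R.~Ibsen-Jensen, and P.~Totzke. Approximating the values of concurrent stochastic games in polynomial time. arXiv:2612.28612, 2026.

\bibitem{BKNPS} N.~Balaji, S.~Kiefer, P.~Novotn\'y, G.~A. P\'erez, and M.~Shirmohammadi. On the complexity of value iteration. In \emph{ICALP}, 2019.

\bibitem{BGR} B.~Bordais, S.~Guha, and J.-F. Raskin. Expected window mean-payoff. arXiv:1812.09298, 2018.

\bibitem{BET} B.~Bouchard, N.~El~Karoui, and N.~Touzi. Maturity randomization for stochastic control problems. \emph{Ann. Appl. Probab.}, 15, 2005.

\bibitem{BHRb} V.~Bruy\`ere, Q.~Hautem, and M.~Randour. Window parity games: an alternative approach toward parity games with time bounds. arXiv:1606.01831, 2016.

\bibitem{BHRa} V.~Bruy\`ere, Q.~Hautem, and J.-F. Raskin. On the complexity of heterogeneous multidimensional quantitative games. arXiv:1511.08334, 2015.

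\bibitem{Carr} P.~Carr. Randomization and the American put. \emph{Rev. Financ. Stud.}, 11, 1998.

\bibitem{CKS} A.~K. Chandra, D.~C. Kozen, and L.~J. Stockmeyer. Alternation. \emph{J. ACM}, 28, 1981.

\bibitem{CDRR} K.~Chatterjee, L.~Doyen, M.~Randour, and J.-F. Raskin. Looking at mean-payoff and total-payoff through windows. \emph{Inf. Comput.}, 242, 2015. Numbering follows arXiv:1302.4248.

\bibitem{Com} C.~Comin. Explicit strongly polynomial bounds for mean-payoff and parity games. arXiv:2612.09645, 2026.

\bibitem{CL} M.~G. Crandall and T.~M. Liggett. Generation of semi-groups of nonlinear transformations on general Banach spaces. \emph{Amer. J. Math.}, 93, 1971.

\bibitem{Fea} J.~Fearnley. How OpenAI solved the $L_\infty$-norm contraction problem in polynomial time. arXiv:2612.02217, 2026.

\bibitem{FJ} J.~Fearnley and M.~Jurdzi\'nski. Reachability in two-clock timed automata is PSPACE-complete. \emph{Inf. Comput.}, 243, 2015.

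\bibitem{GG} P.~Gaba and S.~Guha. Beyond-worst-case synthesis for window mean payoff in Markov decision processes. arXiv:2605.12191, 2026.

\bibitem{GLS} M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.

\bibitem{HPR} P.~Hunter, G.~A. P\'erez, and J.-F. Raskin. Looking at mean-payoff through foggy windows. arXiv:1504.02947, 2015.

\bibitem{Jur} M.~Jurdzi\'nski. Deciding the winner in parity games is in UP $\cap$ co-UP. \emph{Inf. Process. Lett.}, 68, 1998.

\bibitem{JSL} M.~Jurdzi\'nski, J.~Sproston, and F.~Laroussinie. Model checking probabilistic timed automata with one or two clocks. \emph{Log. Methods Comput. Sci.}, 4, 2008.

\bibitem{OAI} OpenAI. Strongly polynomial linear programming. OpenAI Math Release preprint, November 24, 2026.

\bibitem{Rag} P.~Raghavan. Probabilistic construction of deterministic algorithms: approximating packing integer programs. \emph{J. Comput. Syst. Sci.}, 37, 1988.

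\end{thebibliography}

\end{document}
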